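\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\wedge}
\newcommand{\f}{\varphi}
\newcommand{\G}{\mathrm G}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frb}{\mathfrak b}
\newcommand{\frc}{\mathfrak c}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frq}{\mathfrak q}
\newcommand{\frs}{\mathfrak s}
\newcommand{\frt}{\mathfrak t}
\newcommand{\frz}{\mathfrak z}
\newcommand{\la}{\langle}
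\newcommand{\ra}{\rangle}

\title[Closed G$_2$-structures on unimodular Lie algebras]{The classification of unimodular Lie algebras admitting closed G$_{\mathbf 2}$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the seven-dimensional unimodular solvable Lie algebras with trivial center that carry a closed G$_2$-structure. Apart from the almost abelian ones, they form a one-parameter family and eight single Lie algebras. Together with the known results for non-solvable Lie algebras and for those with non-trivial center, this completes the classification of unimodular Lie algebras admitting closed G$_2$-structures. We deduce that exactly three unimodular solvable Lie algebras admit exact G$_2$-structures, and we list the simply connected solvable Lie groups having both a lattice and a left-invariant closed G$_2$-structure.
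\end{abstract}

\maketitle

\section{Introduction}

A $\G_2$-structure on a $7$-manifold is given by a $3$-form $\f$ that can be written at every point, in a suitable coframe, as
\[
\f_0=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}.
\]
It is called \emph{closed} if $d\f=0$, and \emph{exact} if $\f$ is an exact form. Closed $\G_2$-structures are the starting point of the known constructions of compact manifolds with holonomy $\G_2$, and they are the initial data of the Laplacian flow \cite{Bry}.

Since the work of Fern\'andez \cite{Fer}, quotients of simply connected Lie groups by lattices have been a main source of compact examples. Only unimodular groups have lattices \cite{Mil}, and left-invariant forms are determined by their value at the identity. One is thus led to ask which seven-dimensional unimodular Lie algebras admit closed $\G_2$-structures.

Several parts of the answer are known. Conti and Fern\'andez \cite{CoFe} settled the nilpotent case, Freibert \cite{Fre} the almost abelian case, and Fino and Raffero \cite{FR1} the non-solvable case. Fino, Raffero and Salvatore \cite{FRS} then classified the unimodular examples with non-trivial center. Their method uses the fact that the quotient by a central line is a six-dimensional symplectic Lie algebra, so it does not apply when the center is trivial. In the centerless solvable case, examples that are not almost abelian were found by Lauret \cite{Lau} and by Fern\'andez, Fino and Raffero \cite{FFR}, and the Lie algebras with nilradical $\R^4$ were examined in \cite{FR2}. Non-existence results for exact $\G_2$-structures were obtained in \cite{FFR,FS,FMR}. To our knowledge, the classification in this case has remained open.

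In this paper, we remove the hypothesis on the center from the main theorem of \cite{FRS}.

In Sect.~\ref{SectIdeals}, we study the abelian ideals of a centerless unimodular solvable Lie algebra with a closed $\G_2$-structure. When the nilradical has codimension one, we find an obstruction attached to the two-dimensional ideals in its center (Proposition \ref{plane}), and we show that there is always an abelian ideal of dimension at least four (Proposition \ref{four}).

In Sect.~\ref{SectClass}, we use this ideal to classify the centerless solvable examples (Theorem \ref{main}). Besides the almost abelian ones, there are a one-parameter family $\frt_2(s)$ and eight Lie algebras $\frt_3,\dots,\frt_{10}$. The examples of \cite{FFR} are $\frt_5$ and $\frt_9$, and that of \cite{Lau} is $\frt_{10}$. We are not aware of closed $\G_2$-structures on the others in the literature. The proof needs neither computer algebra nor tables of solvable Lie algebras. Combined with \cite{CoFe,FR1,FRS}, it gives the list of all unimodular Lie algebras admitting closed $\G_2$-structures (Corollary \ref{all}).

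In Sect.~\ref{SectAppl}, we determine the unimodular solvable Lie algebras with exact $\G_2$-structures (Theorem \ref{exact}), and the simply connected solvable Lie groups that have a quotient by a lattice with an invariant closed $\G_2$-structure (Theorem \ref{lattices}).

\section{Preliminaries}

\subsection{Definite forms and their restrictions}
A $3$-form on a seven-dimensional vector space $W$ is \emph{definite}, or a $\G_2$-structure, if it equals $\f_0$ in some basis. This is an open condition. A four-dimensional subspace on which a definite form vanishes is called \emph{coassociative}.

If $\dim\fra=4$, the wedge product on $\Lambda^2\fra^*$ has signature $(3,3)$. A subspace of $\Lambda^2\fra^*$ is definite precisely when its non-zero elements are non-degenerate. A definite plane is spanned by the real and imaginary parts of a $(2,0)$-form for a complex structure on $\fra$, which is unique up to sign. A definite three-dimensional subspace consists of the self-dual forms for some metric and orientation.

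The group $\G_2$ is transitive on orthonormal pairs and on coassociative subspaces \cite{HL}. The following standard facts can therefore be read off from $\f_0$.

\begin{lemma}\label{def}
Let $\f$ be a definite $3$-form on $W$.
\begin{enumerate}
\item[i)] For $v\neq0$, the form $\iota_v\f$ has rank six, and its restriction to any hyperplane containing $v$ has rank four.
\item[ii)] The restriction of $\f$ to a five-dimensional subspace is $\zeta\W\Omega$, for a $1$-form $\zeta$ and a $2$-form $\Omega$ with $\zeta\W\Omega^2\neq0$.
\item[iii)] If $\fra$ is coassociative, then $\iota_X\f|_\fra$ is non-degenerate for all $X\notin\fra$.
\end{enumerate}
\end{lemma}

The last property has a converse. It is the linear algebra behind Baraglia's description of semi-flat coassociative fibrations \cite{Bar}.

\begin{lemma}\label{converse}
Let $\phi\in\Lambda^3W^*$ vanish on a four-dimensional subspace $\fra$, and assume that $\iota_X\phi|_\fra$ is non-degenerate for all $X\notin\fra$. Then $\phi+\nu$ is definite for some $\nu\in\Lambda^3(W/\fra)^*$.
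\end{lemma}

\begin{proof}
In a suitable basis, $\fra=\la e_1,\dots,e_4\ra$ and $\phi=\f_0+\gamma+c\,e^{567}$, with $\gamma\in\la e^1,\dots,e^4\ra\W\Lambda^2\la e^5,e^6,e^7\ra$. Multiplying $e^1,\dots,e^4$ by $r$ and $e^5,e^6,e^7$ by $r^{-2}$ transforms $\phi+(r^6-1-c)e^{567}$ into $\f_0+r^{-3}\gamma$. This is definite for large $r$.
\end{proof}

\subsection{Weights of a solvable Lie algebra}
We describe a Lie algebra by the tuple $(de^1,\dots,de^n)$, where $d\xi(u,v)=-\xi([u,v])$. The Heisenberg algebras of dimension three and five are denoted by $\frh_3$ and $\frh_5$. An endomorphism $A$ acts on forms by $A^*\beta=\beta(A\cdot,\dots,\cdot)+\dots+\beta(\cdot,\dots,A\cdot)$.

Let $\frg$ be solvable with nilradical $\frn$, and put $\frn^1=[\frn,\frn]$, $\frn^{i+1}=[\frn,\frn^i]$. Fix a Cartan subalgebra $\frg_0$. Then $\frg=\frg_0+\frn$, and $\frg\otimes\C$ is graded by the generalized eigenspaces of $\frg_0$. We call their non-zero elements \emph{weight vectors}; they need not be eigenvectors. Ideals and their quotients inherit the grading. Their weights are counted with multiplicity and are permuted by conjugation. We shall use the following facts throughout.
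\begin{itemize}
\item The weights span a space of dimension $\dim\frg/\frn$, since their common kernel is $\frg_0\cap\frn$.
\item $\frg$ is unimodular if and only if the weights of $\frn$ add up to zero.
\item By Engel's theorem, $\frg$ is centerless if and only if zero is not a weight of the center $\frz(\frn)$.
\end{itemize}
When $\frn$ has codimension one, we choose $T\in\frg_0\smallsetminus\frn$ and identify the weights with the eigenvalues of $D=\ad_T|_\frn$. We are free to rescale $T$.

\begin{lemma}\label{weights}
Let $\f$ be a closed $3$-form on $\frg$, and let $u,v,w$ be weight vectors with $[u,v]=[u,w]=0$ and $[v,w]\in\C u$. If $\f(u,v,w)\neq0$, then the three weights add up to zero, and $\f$ is not exact.
\end{lemma}

\begin{proof}
Every exact form vanishes on $(u,v,w)$. Since $\frg_0$ acts trivially on the cohomology of $\frg$, the form $\f$ is cohomologous to its component of weight zero.
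\end{proof}

\section{Closed G$_2$-structures and abelian ideals}\label{SectIdeals}

In this section, $\frg$ is a seven-dimensional centerless unimodular solvable Lie algebra with a closed $\G_2$-structure $\f$. In particular, $\dim\frn\le6$.

Let $\fra$ be an abelian ideal, so that $\fra\subseteq\frn$. For $X\in\frg$, we put $\omega_X=\iota_X\f|_\fra$ and $X^*=(\ad_X|_\fra)^*$. Evaluating $d\f=0$ with three or two arguments in $\fra$, we see that $\f|_\fra$ is $\frg$-invariant and that
\begin{equation}\label{cocycle}
\omega_{[X,Y]}+X^*\omega_Y-Y^*\omega_X=0,\qquad X,Y\in\frg.
\end{equation}

\begin{lemma}\label{noncoass}
Let $\fra$ be a four-dimensional abelian ideal that is not coassociative. The kernel of $\f|_\fra$ is an ideal $\R z\subseteq\frz(\frn)$, whose weight is the sum of all the weights of $\fra$. Moreover, $\iota_z\f$ induces a perfect pairing between $\frg/\fra$ and $\fra/\R z$.
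\end{lemma}

\begin{proof}
The non-zero invariant form $\f|_\fra$ has a one-dimensional kernel $\R z$. It induces an invariant volume form on $\fra/\R z$, whose weights thus add up to zero. The form $\iota_z\f$ is non-degenerate on $\frg/\R z$, and $\fra/\R z$ is Lagrangian.
\end{proof}

\begin{lemma}\label{five}
A five-dimensional abelian ideal $\frb$ contains a coassociative ideal $\fra$ of $\frg$. Moreover, $\dim\frn=6$, and $\frn/\frb$ and $\frb/\fra$ have the same non-zero weight.
\end{lemma}

\begin{proof}
Write $\f|_\frb=\zeta\W\Omega$. The line $\R\zeta$ consists of the $1$-forms dividing this invariant form, so $\fra=\ker\zeta$ is a coassociative ideal. If $q$ is the weight of $\frb/\fra$, then $X^*\Omega=-q(X)\Omega$ on $\fra$ for $X\in\frg_0$. Hence the weights of $\fra$ add up to $-2q$, and those of $\frn/\frb$ add up to $q$. If $q=0$, then $\frn$ preserves the non-trivial weight-zero part of $\frb$, and so it annihilates a non-zero vector in it. This is impossible as $\frg$ is centerless.
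\end{proof}

For the rest of the section, we assume that $\dim\frn=6$, and we put $\psi=\f|_\frn$. By a \emph{central plane} we mean a two-dimensional ideal $Z=\la z_1,z_2\ra$ of $\frg$ contained in $\frz(\frn)$. We let $\alpha_Z=\psi(z_1,z_2,\cdot)$. Equation \eqref{cocycle} for the ideal $Z$ gives
\begin{equation}\label{alpha}
\alpha_Z\circ D=-\tr(D|_Z)\,\alpha_Z.
\end{equation}
As in \cite{CoFe}, the next obstruction comes from contracting with central vectors. Here they are central only in the nilradical.

\begin{proposition}\label{plane}
If $\alpha_Z=0$ for some central plane $Z$, then $\frn\cong\R^6$ or $\frn\cong\frh_3\oplus\R^3$.
\end{proposition}

\begin{proof}
Let $V=\frn/Z$, $m=\dim[V,V]$ and $t=\tr(D|_Z)$. All $3$-forms on $V$ are closed, so the closed $2$-forms are the orthogonal complement of the exact ones. Thus the wedge product on $H^2(V)$ has signature $(3-m,3-m)$.

For $0\neq z\in Z$, the form $\iota_z\psi$ descends to a closed $2$-form on $V$, which is non-degenerate by Lemma \ref{def}. The classes $\beta_z=[\iota_z\psi]$ therefore fill a definite plane in $H^2(V)$.

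Let $\gamma=\iota_T\f|_\frn$, so that $d\gamma=-D^*\psi$. Since $\f(z_1,z_2,\cdot)\neq0$, we have $\gamma|_Z\neq0$. Extend the dual basis $z^1,z^2$ of $Z$ to $\frn$, and define $\sigma_z=[d\iota_z\gamma]\in H^2(V)$. Up to a common non-zero factor, $\sigma_{z_1}=[dz^2]$ and $\sigma_{z_2}=-[dz^1]$. Regarding $\beta$ and $\sigma$ as elements of $Z^*\otimes H^2(V)$, we have
\[
D^*\beta=\sigma,\qquad D^*\sigma=t\sigma.
\]
The first identity is the contraction of $d\gamma=-D^*\psi$ with $z$. The second follows from $D^*(\gamma|_Z)=t\gamma|_Z$.

Consider the bilinear forms on $Z$ with values in $\Lambda^4V^*$
\[
B(z,z')=\beta_z\W\beta_{z'},\qquad F(z,z')=\beta_z\W\sigma_{z'},\qquad K(z,z')=\sigma_z\W\sigma_{z'}.
\]
The $\Lambda^4V^*$-component of $d\psi=0$ reads $dz^1\W\iota_{z_1}\psi+dz^2\W\iota_{z_2}\psi=0$, which means that $F$ is symmetric. Hence
\[
D^*B=2F,\qquad D^*F=K+tF,\qquad D^*K=2tK,
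\]
and $(D^*-2t)(D^*-t)D^*B=0$. By unimodularity, the eigenvalues of $D^*$ on $S^2Z^*\otimes\Lambda^4V^*$ are $0$ and $\pm\delta$, where $\delta$ is the difference of the eigenvalues of $D|_Z$.

If $\delta$ were real and non-zero, the definite form $B$ would have non-zero components for both $\delta$ and $-\delta$. These cannot both lie in $\{0,t,2t\}$. So $\delta\in i\R$. If $t\neq0$, then $D^*-t$ and $D^*-2t$ are invertible. If $t=0$, then $\delta\neq0$ because $\frg$ is centerless, and $D^*$ is semisimple. In both cases $D^*B=0$, whence $F=K=0$.

Thus $\sigma(Z)$ is totally isotropic and orthogonal to the definite plane $\beta(Z)$, so $\dim\sigma(Z)\le1-m$. The space of exact $2$-forms on $\frn$ has dimension $m+\dim\sigma(Z)\le1$, and its elements have square zero. The claim follows.
\end{proof}

\begin{proposition}\label{four}
The Lie algebra $\frg$ has an abelian ideal of dimension at least four.
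\end{proposition}

\begin{proof}
Suppose not. Then $\frn$ is neither $\R^6$ nor $\frh_3\oplus\R^3$. Every $D$-invariant subspace of $\frn$ containing $\frn^1$ is an ideal of $\frg$. Let $\frc$ be the centralizer of $\frn^1$ in $\frn$. There are four cases.

\smallskip
\emph{a) $\dim\frn^1\le2$ and $\frn^1$ is central.} There is a central plane $Z\supseteq\frn^1$: it is $\frn^1$ itself, or $\frz(\frn)$ when $\frn\cong\frh_5\oplus\R$. By Proposition \ref{plane} and \eqref{alpha}, $\ker\alpha_Z$ is a five-dimensional ideal. For $u,v\in\ker\alpha_Z$, $w\in\frn\smallsetminus\ker\alpha_Z$ and $z\in Z$, the equation $d\psi(u,v,w,z)=0$ reduces to $\psi([u,v],w,z)=0$. So $\ker\alpha_Z$ is abelian, a contradiction.

\smallskip
\emph{b) $\dim\frn^1=2$ and $\frn^1$ is not central.} Here $\dim\frn^2=1$ and $\dim\frc=5$. The Jacobi identity gives $[\frc,\frc]\subseteq\frn^2$. As $\frc$ is not abelian, $\dim\frz(\frc)=3$. The weights of $\frc/\frz(\frc)$ are not real, since a real eigenvector would give a four-dimensional abelian ideal. Let $u,\bar u$ be corresponding weight vectors, and choose real weight vectors $x\in\frn\smallsetminus\frc$ and $y\in\frz(\frc)\smallsetminus\frn^1$.

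The weights of $\frn^1$ are real, so $[x,u]=[x,\bar u]=0$. Hence $k=[x,y]$ and $z=[x,k]$ span $\frn^1$. If $x,y$ have weights $a,b$, then the weights of $u,\bar u$ add up to $2a+b$, and unimodularity gives $6a+4b=0$. We may thus assume that $x,y,k,z$ have weights $2,-3,-1,1$. By Lemma \ref{weights}, $\iota_z\psi$ vanishes on all pairs from $x,y,k,u,\bar u$ other than $(x,y)$. Its rank is then at most two, against Lemma \ref{def}.

\smallskip
\emph{c) $\dim\frn^1=3$.} Take a two-dimensional ideal of $\frn$ contained in $\frn^1$. Its centralizer is an ideal of codimension at most one, and so contains $\frn^1$. Therefore $\frn^1$ is abelian. Commuting nilpotent endomorphisms of $\R^3$ span at most a plane, so $\frc\neq\frn^1$. By assumption, $D$ has no real eigenvector in $\frc/\frn^1$. Hence $\frn\otimes\C$ is generated by a real weight vector $x\notin\frc$ and two vectors $u,\bar u$ with non-real weights.

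If $\frn^1$ had a non-real weight, its three weights would have distinct imaginary parts, and the nilpotent map $\ad_x$ would vanish on it. So its weights are real, and $[x,u]=[x,\bar u]=0$. Then $x\in\frz(\frn)\subseteq\frc$, a contradiction.

\smallskip
\emph{d) $\dim\frn^1=4$.} Here $\dim\frn^1/\frn^2=1$, and $0\neq[\frn^1,\frn^1]=[\frn^1,\frn^2]\subseteq\frn^4$. So $\dim\frn^i=5-i$ for $1\le i\le4$. The condition $[v,\frn^1]\subseteq\frn^3$ defines an invariant line in $\frn/\frn^1$. Choose real weight vectors $e_1,e_2$ generating $\frn$, with $e_2$ on this line. Put
\[
e_3=[e_1,e_2],\quad e_4=[e_1,e_3],\quad e_5=[e_1,e_4],\quad e_6=[e_3,e_4].
\]
These six vectors form a basis, because $[e_2,e_4]=[e_1,[e_2,e_3]]\in\frn^4$. By unimodularity, we may assume that their weights are $3,-5,-2,1,4,-1$. For $2\le i<j\le5$, the weights of $e_i$ and $e_j$ add up to one of $-7,-4,-1,2,5$. Hence $[e_i,e_j]\in\R e_6$, and $\psi(e_6,e_i,e_j)=0$ by Lemma \ref{weights}. So $\iota_{e_6}\psi$ has rank at most two, against Lemma \ref{def}.
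\end{proof}

Let now $\fra$ be a four-dimensional abelian ideal. The plane $P=\frn/\fra$ acts on it by commuting nilpotent endomorphisms, and we write $Xa=[X,a]$. We denote by $x,y$ weight vectors projecting to a basis of $P\otimes\C$, by $p,q$ their weights, and we put $\chi=p+q\in\R$. The weights of $\fra$ add up to $-\chi$.

\begin{lemma}\label{normal}
Assume that $P$ acts faithfully and $P^2\fra\neq0$. One can choose $x,y$ and a basis of weight vectors $a_1,\dots,a_4$ of $\fra\otimes\C$ as in one of the rows of Table \ref{tabnormal}. These vectors can be taken real, except possibly in type {\rm II} when $p,q$ are equal or non-real.
\end{lemma}

\begin{table}[ht]
\caption{An arrow $i\to j$ means $a_i\mapsto a_j$; the other basis vectors are mapped to zero. The weight of $a_i$ is $w_i$.}\label{tabnormal}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|l|l|l|}
\hline
type & action of $x$ & action of $y$ & $(w_1,w_2,w_3,w_4)$\\ \hline
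I & $1\to2\to3\to4$ & $1\to3,\ 2\to4$ & $\frac p4(-9,-5,-1,3)$, \ $q=2p$\\
II & $1\to2,\ 3\to4$ & $1\to3,\ 2\to4$ & $\frac14(-3\chi,\ p-3q,\ q-3p,\ \chi)$\\
III & $1\to2\to3\to4$ & $1\to4$ & $\frac p2(-5,-3,-1,1)$, \ $q=3p$\\
IV & $1\to2\to3$ & $1\to4$ & $\frac12(-2p-q,\ -q,\ 2p-q,\ q-2p)$\\
V & $2\to3\to4$ & $1\to4$ & $\frac12(p-2q,\ -3p,\ -p,\ p)$\\
VI & $1\to2\to4$ & $1\to4$ & $(r-p,\ r,\ -3p-3r,\ r+p)$, \ $q=2p$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
The last column follows from the actions and $\sum w_i=-\chi$. Consider the dimensions of the quotients $P^i\fra/P^{i+1}\fra$, $i\ge0$. They cannot be $(1,1,2)$. Indeed, some $0\neq Y\in P$ would then map $\fra$ into $P^2\fra$ and so annihilate $P\fra$, forcing $\dim P^2\fra=1$.

Suppose they are $(1,1,1,1)$. Choose $y$ on the invariant line defined by $y\fra\subseteq P^2\fra$. Then $x$ acts as a single Jordan block, and $y$ acts as $bx^2+cx^3$. If $bc\neq0$, then $q=2p=3p$ and all weights vanish. So we obtain type I or III.

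Suppose they are $(1,2,1)$. Take a weight vector $a_1\in\fra\smallsetminus P\fra$, and consider the symmetric form $Q(X,Y)=XYa_1$ with values in the line $P^2\fra$. If $Q$ has rank one, its kernel is invariant, and choosing $y$ in it gives type IV. If $Q$ is non-degenerate, we can take $x,y$ isotropic, which gives type II. For $p=q$ this is a free choice. For $p\neq q$ it is automatic, since $x^2a_1$, $xya_1$, $y^2a_1$ lie in different weight spaces.

Suppose they are $(2,1,1)$. The invariant flag $P^2\fra\subset P\fra\subset\{a\mid P^2a=0\}$ shows that the weights of $\fra$ are real. Choose $y$ on the invariant line annihilating $P\fra$. Then $x^2\fra\neq0$ and $y\fra\subseteq P\fra\cap\ker x=P^2\fra$. There is a basis of weight vectors $u,xu,x^2u,u'$ with $xu'=0$. If $yu'=0$, we get type VI. Otherwise, we can subtract a multiple of $u'$ from $u$ to obtain $yu=0$, as $u$ and $u'$ have the same weight when $yu\neq0$. This gives type V.
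\end{proof}

\section{The classification}\label{SectClass}

\begin{theorem}\label{main}
A seven-dimensional unimodular solvable Lie algebra with trivial center admits closed $\G_2$-structures if and only if it is isomorphic to one of
\begin{align*}
\frt_1(A)&=\R\ltimes_A\C^3,\qquad A\in\mathfrak{sl}(3,\C),\ \det A\neq0,\\
\frt_2(s)&=(-3e^{17}+se^{27},\,-se^{17}-3e^{27},\,2e^{37},\,2e^{47}+e^{56},\,e^{57}-se^{67},\,se^{57}+e^{67},\,0),\quad s\ge0,\\
\frt_3&=(-2e^{17},\,e^{15}-e^{27},\,e^{25},\,e^{35}+e^{47},\,e^{57},\,e^{67},\,0),\\
\frt_4&=(-2e^{17},\,e^{15}-e^{27},\,e^{25},\,e^{35}+e^{47}+e^{67},\,e^{57},\,e^{67},\,0),\\
\frt_5&=(-9e^{17},\,e^{15}-5e^{27},\,e^{16}+e^{25}-e^{37},\,e^{26}+e^{35}+3e^{47},\,4e^{57},\,8e^{67},\,0),\\
\frt_6&=(-3e^{17},\,e^{15}-2e^{27},\,e^{16},\,e^{26}+e^{35}+e^{47},\,e^{57},\,3e^{67},\,0),\\
\frt_7&=(e^{16}-3e^{17},\,e^{15}+e^{26}+e^{27},\,-e^{36}-5e^{37},\,-e^{46}+3e^{47},\,4e^{57},\,0,\,0),\\
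\frt_8&=(e^{16}-3e^{17},\,e^{15}+e^{26}+e^{27},\,-e^{36}-3e^{37},\,e^{35}-e^{46}+e^{47},\,4e^{57},\,0,\,0),\\
\frt_9&=(e^{16}-5e^{17},\,e^{15}+e^{26}-e^{27},\,e^{25}+e^{36}+3e^{37},\,-3e^{46}-e^{47},\,4e^{57},\,0,\,0),\\
\frt_{10}&=(e^{15}+e^{16}+e^{17},\,e^{25}-e^{26}-e^{27},\,-e^{35}+e^{36}-e^{37},\,-e^{45}-e^{46}+e^{47},\,0,\,0,\,0).
\end{align*}
These are pairwise non-isomorphic, except that $\frt_1(A)\cong\frt_1(A')$ when $A'$ is conjugate in $\mathrm{GL}(6,\R)$ to a real multiple of $A$.
\end{theorem}

We first prove existence and the last assertion. Propositions \ref{small}, \ref{unfaithful} and \ref{faithful} then show that the list is complete. In those three propositions, $\frg$ is centerless, unimodular and solvable, and $\f$ is a closed $\G_2$-structure on it.

\begin{proposition}\label{existence}
The Lie algebras above are unimodular and centerless, and they admit closed $\G_2$-structures. The only isomorphisms among them are the stated ones.
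\end{proposition}

\begin{proof}
The first two properties are read off from the weights. On $\frt_1(A)$ the form $\f_0$ is closed, since $A$ annihilates the complex volume form of $\C^3$ (cf.~\cite{Fre}).

In the other cases, $\fra=\la e_1,\dots,e_4\ra$ is an abelian ideal. Let $\phi=\omega_5\W e^5+\omega_6\W e^6+\omega_7\W e^7$, with $\omega_k=\omega_{e_k}$ as in Table \ref{tabforms}. In each row, the three forms are orthogonal for the wedge product and their squares have the same sign, so they span a definite subspace. Substitution shows that \eqref{cocycle} holds for $X,Y\in\{e_5,e_6,e_7\}$. For instance, on $\frt_6$ these three equations are
\[
e_5^*\omega_6=0=e_6^*\omega_5,\qquad \omega_5+e_7^*\omega_5=-4e^{13}=e_5^*\omega_7,\qquad 3\omega_6+e_7^*\omega_6=e^{14}-e^{23}=e_6^*\omega_7.
\]

When $\la e_5,e_6,e_7\ra$ is a subalgebra, they are equivalent to $d\phi=0$. This covers all cases but two. On $\frt_2(s)$ we have $d\phi=-e^{3567}=-\frac14de^{356}$, and we add $\frac14e^{356}$ to $\phi$. On $\frt_4$ we have $d\phi=-e^{2567}=-de^{256}$, and we add $e^{256}$. Since $e^{567}$ is always closed, Lemma \ref{converse} gives a closed $\G_2$-structure.

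The nilradicals distinguish the ten entries, except for $\frt_3$ and $\frt_4$. The action on $\frz(\frn)=\la e_4,e_6\ra$ is semisimple for $\frt_3$ and not for $\frt_4$. The parameter $s$ is determined by the weights. The isomorphism criterion for $\frt_1(A)$ is the usual one for almost abelian Lie algebras.
\end{proof}

\begin{table}[ht]
\caption{The forms $\omega_k$. The last column lists the numbers $c_k$ with $\omega_k^2=2c_k\,e^{1234}$.}\label{tabforms}
\renewcommand\arraystretch{1.3}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $\omega_5$ & $\omega_6$ & $\omega_7$ & $c_5,c_6,c_7$\\ \hline
$\frt_2(s)$ & $e^{13}-e^{24}$ & $-e^{14}-e^{23}$ & $e^{12}+e^{34}$ & $1,1,1$\\
$\frt_3,\frt_4$ & $2e^{13}+e^{24}$ & $e^{14}-e^{23}$ & $-3e^{12}-e^{14}-e^{23}+e^{34}$ & $-2,-1,-2$\\
$\frt_5$ & $2e^{13}+e^{24}$ & $e^{14}-e^{23}$ & $-28e^{12}-6e^{14}-6e^{23}+2e^{34}$ & $-2,-1,-20$\\
$\frt_6$ & $2e^{13}+e^{24}$ & $e^{14}-e^{23}$ & $-5e^{12}-2e^{14}-2e^{23}+e^{34}$ & $-2,-1,-1$\\
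$\frt_7$ & $e^{14}-e^{23}$ & $e^{12}-e^{34}$ & $-e^{12}+e^{13}+4e^{24}-e^{34}$ & $-1,-1,-3$\\
$\frt_8$ & $e^{14}+e^{23}$ & $e^{12}+e^{34}$ & $-e^{12}-e^{13}+2e^{24}+e^{34}$ & $1,1,1$\\
$\frt_9$ & $e^{13}+e^{24}$ & $2(e^{12}-e^{14}+e^{23}-e^{34})$ & $-6e^{12}-6e^{14}+2e^{23}+2e^{34}$ & $-1,-8,-24$\\
$\frt_{10}$ & $e^{12}+e^{34}$ & $e^{13}-e^{24}$ & $e^{14}+e^{23}$ & $1,1,1$\\ \hline
\end{tabular}
\end{table}

\begin{proposition}\label{small}
If $\dim\frn\le5$, then $\frg$ is isomorphic to one of $\frt_7,\frt_8,\frt_9,\frt_{10}$.
\end{proposition}

\begin{proof}
All weights are sums of weights of $\frn/\frn^1$, and unimodularity is a non-trivial linear relation among the latter. Hence $\dim\frn/\frn^1\ge8-\dim\frn$. By the classification of nilpotent Lie algebras of dimension at most five (see e.g.~\cite{dG}), $\frn$ is one of
\[
\R^5,\ \ \frh_5,\ \ (0,0,0,e^{12},e^{14}+e^{23}),\ \ \frh_3\oplus\R^2,\ \ (0,0,0,e^{12},e^{13}),\ \ (0,0,0,e^{12},e^{14}),\ \ \R^4.
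\]
Lemma \ref{five} excludes $\R^5$. For $\frh_5$, the sum of the weights is three times the weight of the center, which cannot vanish. In the third Lie algebra, the subspaces $\la e_i,\dots,e_5\ra$ are characteristic ideals, and the weights have the form $a,b,2a,a+b,2a+b$. As their sum is zero, they cannot span a plane.

In the four remaining cases, the weights of $\frn$ will turn out to be distinct and non-zero. Then $\frg=\frg_0\ltimes\frn$, with $\frg_0$ abelian and acting diagonally over $\C$. So it is enough to find the weights and show that they are real.

\smallskip
\emph{a) $\frn=\frh_3\oplus\R^2$.} Take a basis of weight vectors $x,y,k=[x,y],u,v$, with $u,v$ central in $\frn\otimes\C$. If $x,y$ have weights $p,q$, then $p+q\neq0$, and the weights of $u,v$ add up to $-2(p+q)$. Lemma \ref{weights} gives $\f(k,x,y)=\f(k,u,v)=0$. Since $\iota_k\f|_\frn\neq0$ by Lemma \ref{def}, we may assume that $\f(k,x,u)\neq0$. The weights are then
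\[
p,\quad q,\quad p+q,\quad -2p-q,\quad -q,
\]
with $p,q$ independent. Conjugation preserves both $\{p,q\}$ and $\{-2p-q,-q\}$, so $p,q$ are real. Setting $p=4e^7$ and $q=e^6-3e^7$, we obtain $\frt_7$.

\smallskip
\emph{b) $\frn=(0,0,0,e^{12},e^{13})$.} Let $\fra$ be the unique four-dimensional abelian ideal of $\frn$, and let $x\in\frn\smallsetminus\fra$ have weight $p$. The weights of $\fra$ are $-\frac34p\pm r$ and $\frac14p\pm r$, where $r$ is independent of $p$ and is real or purely imaginary. The sum of two weights of $\fra$ and one of $\frg$ always has non-zero $p$-coefficient. So $\f$ agrees with an exact form on $\frg\times\fra\times\fra$. In other words, $\omega_X=X^*\beta$ for some $\beta\in\Lambda^2\fra^*$, and $\fra$ is coassociative.

If $r$ is imaginary, choose $S\in\frg_0$ with $p(S)=0$ and $r(S)=i$. It acts on $\fra$ as a complex structure, and $\omega_S$ has type $(2,0)+(0,2)$. The map $\ad_x|_\fra$ is complex linear and nilpotent, so $\omega_x$ has type $(1,1)$. It vanishes on the complex line $\frn^1$. Thus $\omega_S^2\ge0\ge\omega_x^2$, against Lemma \ref{def}. So $r$ is real, and $p=4e^7$, $r=e^6$ give $\frt_8$.

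\smallskip
\emph{c) $\frn=(0,0,0,e^{12},e^{14})$.} The centralizer of $\frn^1$ is a four-dimensional abelian ideal. There is a basis of weight vectors $x,a,[x,a],[x,[x,a]],a'$, with $a$ in this ideal and $a'\in\frz(\frn)$. The weights are $p,r-p,r,r+p,-p-3r$. Both $p$ and $r$ are real, being weights of one-dimensional quotients of ideals. With $p=4e^7$ and $r=e^6-e^7$, we obtain $\frt_9$.

\smallskip
\emph{d) $\frn=\R^4$} (cf.~\cite{FR2}). The only relation among the weights $\lambda_1,\dots,\lambda_4$ is $\sum\lambda_i=0$. As in b), $\frn$ is coassociative and $\omega_X=X^*\beta$. The definite quadratic form $X\mapsto\omega_X^2$ on $\frg_0$ is then a linear combination of the squares $(\lambda_1+\lambda_j)^2$, $j=2,3,4$.

Suppose that $\lambda_2=\bar\lambda_1$ and $\lambda_3,\lambda_4$ are real. On the plane $\lambda_1+\lambda_2=0$ this form is $\mathrm{Re}(c\,\ell^2)$, where $\ell=\lambda_1+\lambda_3$ is a complex coordinate, so it is not definite. Suppose that no weight is real. Then two elements $S,S'\in\frg_0$ act on $\frn$ as complex structures with opposite orientations, and $\omega_S^2\ge0\ge\omega_{S'}^2$. Therefore all weights are real, and $\frg\cong\frt_{10}$.
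\end{proof}

\begin{proposition}\label{unfaithful}
Assume that $\frn$ is $\R^6$ or $\frh_3\oplus\R^3$, or that $\frg$ has a five-dimensional abelian ideal. Then $\frg$ is isomorphic to one of $\frt_1(A),\frt_2(s),\frt_3,\frt_4$.
\end{proposition}

\begin{proof}
If $\frn=\R^6$, then $D$ lies in the stabilizer $\mathfrak{sl}(3,\C)$ of $\f|_\frn$, as observed in \cite{Fre}. It is invertible because $\frg$ is centerless.

Let $\frn=\frh_3\oplus\R^3$, $\fra=\frz(\frn)$ and $\frn^1=\R k$. The weight of $k$ is $\chi\neq0$, and we normalize $\chi=2$. By \eqref{cocycle}, $\omega_k=0$. Since $\chi\neq-\chi$, Lemma \ref{noncoass} shows that $\fra$ is coassociative. Again by \eqref{cocycle}, $D^*\omega_X=-\omega_{DX}$ for $X\in\frn$. So $D$ preserves the definite plane $\{\omega_X\mid X\in\frn\}$, and it is linear for the associated complex structure on $\fra$. Moreover, it acts on $P\cong\C$ as multiplication by $-\tr_\C(D|_\fra)=1+is$. Changing the sign of the complex structure if needed, $s\ge0$. The complex eigenvalues of $D|_\fra$ are then $2$, with eigenvector $k$, and $-3-is$. The weight decomposition gives $\frg\cong\frt_2(s)$.

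Finally, assume that $\frn$ is neither of these, and let $\fra\subset\frb$ be as in Lemma \ref{five}. Choose $x\in\frn\smallsetminus\frb$ and $y\in\frb\smallsetminus\fra$ of weight $1$. The nilpotent map $N=\ad_x|_\fra$ is non-zero, for otherwise $\dim\frz(\frn)\ge4$. By \eqref{cocycle}, it annihilates the symplectic form $\omega_y$. Its Jordan type is therefore $(2,1,1)$, $(2,2)$ or $(4)$.

In the first case, $N$ is a multiple of $\omega_y(v,\cdot)\,v$ for some $v\in\frz(\frn)$. Take a weight vector $a$ with $Na=v$, so that $\f(y,v,a)\neq0$. If $v$ has weight $w$, Lemma \ref{weights} gives $1+w+(w-1)=0$. So $w=0$, which is impossible.

In the second case, $Z=N\fra$ is a central plane. As the weights of $\fra$ add up to $-2$, we have $\tr(D|_Z)=0$. Then $\alpha_Z$ vanishes on $x$ and $y$ by \eqref{alpha}, and it vanishes on $\fra$. This contradicts Proposition \ref{plane}.

In the third case, $\fra$ has a basis of eigenvectors $a_1,\dots,a_4$ of $D$, with $a_{i+1}=Na_i$ and weights $-2,-1,0,1$. Comparing weights,
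\[
[x,y]=0,\qquad Dx=x+\varepsilon y+c\,a_4,\qquad Dy=y+\kappa a_4.
\]
Replacing $T$ with $T+c\,a_3$, we get $c=0$. Equation \eqref{cocycle} gives
\[
(1+D^*)\omega_x+\varepsilon\omega_y=N^*\omega_T,\qquad (1+D^*)\omega_y=0.
\]
The operators $1+D^*$ and $N^*$ on $\Lambda^2\fra^*$ come from the traceless endomorphisms $D|_\fra+\frac12$ and $N$, so they are skew for the wedge product. Both annihilate $\omega_y$. Wedging the first equation with $\omega_y$, we find $\varepsilon=0$. We obtain $\frt_3$ if $\kappa=0$ and, after rescaling $y$, $\frt_4$ otherwise.
\end{proof}

\begin{proposition}\label{faithful}
If $\dim\frn=6$ and Proposition \ref{unfaithful} does not apply, then $\frg\cong\frt_5$ or $\frg\cong\frt_6$.
\end{proposition}

\begin{proof}
By Proposition \ref{four}, there is a four-dimensional abelian ideal $\fra$. The plane $P$ acts faithfully on it, for otherwise either its centralizer in $\frn$ is a five-dimensional abelian ideal or $\dim\frz(\frn)\ge4$. By Proposition \ref{plane}, $\alpha_Z\neq0$ for every central plane $Z$. When $\fra$ is not coassociative, $z$ denotes the vector of Lemma \ref{noncoass}. Its weight is $-\chi$, so in that case $\chi\neq0$.

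\smallskip
\emph{Step 1: $P^2\fra\neq0$.} Suppose that $P^2\fra=0$. Then $\dim P\fra\le2$, and there is a central plane $Z$ with $P\fra\subseteq Z\subset\fra$. It is $P\fra$ itself, or the common kernel of $P$ if $\dim P\fra=1$.

Assume first that $\alpha_Z|_\fra=0$. By \eqref{alpha}, we can choose $x,y$ real with $\alpha_Z(y)=0\neq\alpha_Z(x)$, and then $\tr(D|_Z)=-p$. Equation \eqref{cocycle} gives
\[
\f(x,w,ya)=\f([x,y],w,a),\qquad w\in Z,\ a\in\fra.
\]
Since $y\fra\neq0$, the ideal $\fra$ is not coassociative. We have $z\in Z$ because $\alpha_Z|_\fra=0$, and taking $w=z$ shows that $y\fra=\R z$. Thus the weights of $Z$ are $-\chi$ and $q$, and those of $\fra/Z$ are $-\chi-q$ and $\chi$. The form $\f(z,y,\cdot)$ is non-zero on $\fra$ and vanishes on $Z$. By Lemma \ref{weights}, $p$ is a weight of $\fra/Z$. Hence $\chi=0$ or $q=0$, so zero is a weight of $Z$, which is impossible.

Assume now that $\alpha_Z|_\fra\neq0$. Then $\fra$ is not coassociative and $z\notin Z$. So there is a basis of weight vectors $z,u,xu,yu$, where $xu,yu$ span $Z\otimes\C$. The weight of $u$ is $-\chi/3$, and those of $Z$ are $(2p-q)/3$ and $(2q-p)/3$. A perfect pairing of three-dimensional spaces cannot vanish on the product $P\times Z$ of two planes. Exchanging $x$ and $y$ if needed, $\f(z,x,\cdot)|_Z\neq0$. By Lemma \ref{weights}, $q$ is a weight of $Z$. As $\chi\neq0$, this forces $p=2q$. The other weight of $Z$ is then zero, again a contradiction.

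We can therefore use Lemma \ref{normal}. In every type $a_4$ is central in $\frn\otimes\C$, so $w_4\neq0$.

\smallskip
\emph{Step 2: types {\rm III--VI} do not occur.} Suppose first that $\fra$ is coassociative, so that $x^*\omega_y=y^*\omega_x$. The right-hand side vanishes on $(a_1,a_4)$, $(a_2,a_4)$ and $(a_2,a_3)$. In each of the four types, this gives $\omega_y(a_2,a_4)=\omega_y(a_3,a_4)=0$. As $\omega_y$ is non-degenerate, $\omega_y(a_1,a_4)$ and $\omega_y(a_2,a_3)$ are non-zero. By Lemma \ref{weights},
\[
w_1+w_4=w_2+w_3=-q.
\]
Adding, we find $p=q$, and Table \ref{tabnormal} then gives $p=q=0$ in each type. So $w_4=w_1+q=-w_4$, a contradiction.

Suppose now that $\fra$ is not coassociative. Equation \eqref{cocycle} gives
\begin{equation}\label{zcocycle}
\omega_y(z,xa)=\omega_x(z,ya),\qquad a\in\fra.
\end{equation}
Let $z\in\R a_4$. Then the non-zero form $\omega_y(z,\cdot)$ vanishes on $P\fra$, and Lemma \ref{weights} shows that $p$ is a weight of $\fra/P\fra$. The condition $w_4=-\chi\neq0$ fails in type III. In the other types it gives $p\neq0$ and the following weights of $\fra/P\fra$:
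\[
\begin{array}{lll}
\text{IV:} & q=0, & w_1=-p;\\
\text{V:} & q=-\frac32p, & w_1=2p,\quad w_2=-\frac32p;\\
\text{VI:} & r=-4p, & w_1=-5p,\quad w_3=9p.
\end{array}
\]
None of them equals $p$.

So $z\notin\R a_4$. The type is then IV or VI, the central plane $Z=\la a_3,a_4\ra$ contains $z$, and $w_3=-\chi$. In particular, $\alpha_Z|_\fra=0$. In type IV, we have $q=-4p\neq0$ and $\tr(D|_Z)=0$, so $\alpha_Z(x)=\alpha_Z(y)=0$ by \eqref{alpha}. In type VI, we have $r=0$ and $\tr(D|_Z)=-2p\neq-p$, so $\alpha_Z(x)=0$. Moreover, \eqref{zcocycle} with $a=a_2$ gives $\alpha_Z(y)=0$. In both cases $\alpha_Z=0$, a contradiction.

\smallskip
\emph{Step 3: types {\rm I} and {\rm II}.} In type I, we normalize $p=4$. The weights $4,8,-9,-5,-1,3$ of $\frn$ are distinct, so $D$ is diagonal. Also $[x,y]=0$, as $12$ is not a weight. Thus $\frg\cong\frt_5$.

In type II, the common kernel of $P$ is the line $P^2\fra$, of weight $\chi/4\neq-\chi$. So $\fra$ is coassociative. If $\omega_X(a_4,\cdot)$ vanished on the hyperplane $P\fra$ for all $X\in P$, then $\omega_X$ would be degenerate for some real $X\neq0$. Hence $\f$ is non-zero on one of
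\[
(a_4,x,a_2),\quad(a_4,x,a_3),\quad(a_4,y,a_2),\quad(a_4,y,a_3).
\]
Lemma \ref{weights} applies to these triples, whose total weights are $\frac12(3p-q)$, $\frac12\chi$, $\frac12\chi$ and $\frac12(3q-p)$. By symmetry and rescaling, we may assume that $(p,q)=(1,3)$. The basis is then real, the weights of $\fra$ are $-3,-2,0,1$, and $[x,y]=0$. The derivation $D$ is diagonal, except that $Dx=x+c\,a_4$. Replacing $T$ with $T+c\,a_3$, we obtain $\frt_6$.
\end{proof}

This proves Theorem \ref{main}. We now combine it with the earlier classifications.

\begin{corollary}\label{all}
A seven-dimensional unimodular Lie algebra admits closed $\G_2$-structures if and only if it is isomorphic to one of the following:
\begin{enumerate}
\item[i)] a centerless solvable Lie algebra $\frt_1(A),\frt_2(s),\frt_3,\dots,\frt_{10}$;
\item[ii)] one of the twelve nilpotent Lie algebras of \cite{CoFe}, listed as $\frn_1,\dots,\frn_{12}$ in \cite[Sect.~3]{FRS};
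\item[iii)] one of the solvable Lie algebras with non-trivial center
\begin{align*}
\frs_1&=(e^{23},-e^{36},e^{26},e^{26}-e^{56},e^{36}+e^{46},0,0),\\
\frs_2&=(e^{16}+e^{35},-e^{26}+e^{45},e^{36},-e^{46},0,0,0),\\
\frs_3&=(-e^{16}+e^{25},-e^{15}-e^{26},e^{36}-e^{45},e^{35}+e^{46},0,0,0),\\
\frs_4&=(0,-e^{13},-e^{12},0,-e^{46},-e^{45},0),\\
\frs_5&=(e^{15},-e^{25},-e^{35},e^{45},0,0,0),\\
\frs_6&=(a e^{15}+e^{25},-e^{15}+a e^{25},-a e^{35}+e^{45},-e^{35}-a e^{45},0,0,0),\quad a>0,\\
\frs_7&=(e^{25},-e^{15},e^{45},-e^{35},0,0,0),\\
\frs_8&=(e^{16}+e^{35},-e^{26}+e^{45},e^{36},-e^{46},0,0,e^{34}),\\
\frs_9&=(-e^{26}+e^{35},e^{16}+e^{45},-e^{46},e^{36},0,0,e^{34}),\\
\frs_{10}&=\big(e^{23},-e^{36},e^{26},e^{26}-e^{56},e^{36}+e^{46},0,2e^{16}+e^{25}-e^{34}+\sqrt3(e^{24}+e^{35})\big);
\end{align*}
\item[iv)] one of the non-solvable Lie algebras
\begin{align*}
\frq_1&=(-e^{23},-2e^{12},2e^{13},0,-e^{45},\tfrac12e^{46}-e^{47},\tfrac12e^{47}),\\
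\frq_2&=(-e^{23},-2e^{12},2e^{13},0,-e^{45},-\mu e^{46},(1+\mu)e^{47}),\quad -1<\mu\le-\tfrac12,\\
\frq_3&=(-e^{23},-2e^{12},2e^{13},0,-\mu e^{45},\tfrac\mu2e^{46}-e^{47},e^{46}+\tfrac\mu2e^{47}),\quad\mu>0,\\
\frq_4&=(-e^{23},-2e^{12},2e^{13},-e^{14}-e^{25}-e^{47},e^{15}-e^{34}-e^{57},2e^{67},0).
\end{align*}
\end{enumerate}
\end{corollary}

\begin{proof}
The nilpotent case is \cite{CoFe}. The solvable non-nilpotent case with non-trivial center is \cite[Thm.~4.1]{FRS}, together with the remark below. The non-solvable case is the Main Theorem of \cite{FR1}. Theorem \ref{main} covers the rest.
\end{proof}

\begin{remark}
The list in \cite{FRS} has a further entry $\frs_{11}$, obtained from $\frs_{10}$ by changing the sign of $\sqrt3$. These two Lie algebras are isomorphic: it suffices to change the signs of $e^1,e^3,e^4,e^6$.
\end{remark}

\section{Exact G$_2$-structures and compact quotients}\label{SectAppl}

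A solvable Lie algebra is \emph{strongly unimodular} if it acts by traceless maps on $\frn/\frn^1$ and on every $\frn^i/\frn^{i+1}$. This condition is necessary for the existence of a lattice \cite{Gar}, and it excludes exact $\G_2$-structures \cite[Thm.~3.2]{FMR}. Without it, exact $\G_2$-structures do occur on $\frt_5$ and $\frt_9$ \cite{FFR}. There is exactly one more unimodular solvable example.

\begin{theorem}\label{exact}
A seven-dimensional unimodular solvable Lie algebra admits exact $\G_2$-structures if and only if it is isomorphic to $\frt_5$, $\frt_8$ or $\frt_9$.
\end{theorem}

\begin{proof}
Let $\f=d\gamma$ be definite. If $z\neq0$ were central, $\iota_z\f=-d\iota_z\gamma$ would be an exact symplectic form on $\frg/\R z$. This is impossible, since a unimodular Lie algebra has no exact volume form. So Theorem \ref{main} applies.

An exact form vanishes on abelian subalgebras. By Lemma \ref{def}, this rules out $\frt_1(A)$, $\frt_2(s)$, $\frt_3$ and $\frt_4$, which have abelian subalgebras of dimension five. On $\frt_6$ and $\frt_7$, every closed $\G_2$-structure is non-zero on a triple as in Lemma \ref{weights}, by Step 3 of Proposition \ref{faithful} and case a) of Proposition \ref{small}. So it is not exact. Finally, $\frt_{10}$ is strongly unimodular.

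Conversely, the forms of Table \ref{tabforms} satisfy $\omega_k=e_k^*\beta$ for $k=5,6,7$, where
\[
\beta=\begin{cases}
2e^{12}+e^{14}+e^{23}+e^{34}&\text{on }\frt_5,\\
\frac12e^{12}+\frac16e^{13}+e^{24}-\frac12e^{34}&\text{on }\frt_8,\\
e^{12}+e^{14}+e^{23}+e^{34}&\text{on }\frt_9.
\end{cases}
\]
Hence $\phi=-d\beta$. In all three cases $e^{567}$ is a multiple of $de^{56}$, so the $\G_2$-structure of Proposition \ref{existence} is exact.
\end{proof}

For lattices we use the following criterion from \cite{Bock}. Let $\frg=\R\ltimes_D\frn$ be unimodular with nilradical $\frn$. Its simply connected group has a lattice if, for some $t\neq0$, the matrix of $\exp(tD)$ is integral in a basis of $\frn$ with rational structure constants. For abelian $\frn$, this condition is also necessary.

\begin{theorem}\label{lattices}
A seven-dimensional simply connected solvable Lie group has both a lattice and a left-invariant closed $\G_2$-structure if and only if its Lie algebra is isomorphic to one of the following:
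\begin{enumerate}
\item[i)] $\frn_1,\dots,\frn_{12}$;
\item[ii)] $\R\ltimes_A\C^3$, where $A\in\mathfrak{sl}(3,\C)$ is not nilpotent and $\exp(tA)$ is conjugate in $\mathrm{GL}(6,\R)$ to an integer matrix for some $t\neq0$;
\item[iii)] $\frs_1,\ \frs_2,\ \frs_3,\ \frs_4,\ \frs_8,\ \frs_9,\ \frs_{10},\ \frt_{10}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We go through Corollary \ref{all}. In $\frt_2(s),\frt_3,\dots,\frt_9$, the trace of $\ad_{e_7}$ on the last non-zero ideal $\frn^i$ does not vanish. These Lie algebras are not strongly unimodular, so there are no lattices.

The non-nilpotent Lie algebras $\R\ltimes_A\C^3$ with $A\in\mathfrak{sl}(3,\C)$ are $\frs_5,\frs_6,\frs_7$ and $\frt_1(A)$, and the criterion gives ii). Lattices exist for $\frn_1,\dots,\frn_{12}$, whose structure constants are rational. They exist for $\frs_1,\dots,\frs_4,\frs_8,\frs_9$ by \cite[Rem.~4.4]{FRS}, and for $\frt_{10}$ by Kath and Lauret \cite{KL}.

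It remains to consider $\frs_{10}$, with $\frn=\la e_1,\dots,e_5,e_7\ra$ and $D=\ad_{e_6}|_\frn$. The eigenvalues of $D^*$ on $\frn^*$ are $0,\pm i$. Its nilpotent part $M$ sends $e^4,e^5,e^7$ to $e^2,e^3,2e^1$ and annihilates $e^1,e^2,e^3$. So $\exp(2\pi D^*)=1+2\pi M$. Let $\lambda=3^{1/4}$, and consider the basis
\[
f^1=e^1,\quad f^2=\frac{e^2}{\lambda},\quad f^3=\lambda e^3,\quad f^4=\frac{e^4}{2\pi\lambda},\quad f^5=\frac{\lambda e^5}{2\pi},\quad f^7=\frac{e^7}{2\pi}.
\]
The non-zero differentials on $\frn$ are $df^1=f^{23}$ and $df^7=f^{25}-f^{34}+3f^{24}+f^{35}$. Moreover, $2\pi M$ sends $f^4,f^5,f^7$ to $f^2,f^3,2f^1$. The criterion therefore applies with $t=2\pi$.
\end{proof}

\end{document}
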